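\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amssymb,amsmath}
\usepackage[boxed,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\qed\par\medskip}
\newcommand{\vo}{\mathbf{0}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\title{\bf Almost exact pure Nash equilibria for almost all players\\ in congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caragiannis, Fanelli, Gravin, and Skopalik (FOCS 2011) compute $(2+\epsilon)$-approximate pure Nash equilibria in linear congestion games, and $d^{O(d)}$-approximate ones for latencies of constant degree $d$. We show that only a small minority of the players need to tolerate such factors. For constant $\epsilon$, $\delta$, and $d$, we compute in polynomial time a state in which all but a $\delta$ fraction of the players can gain at most a factor of $1+\epsilon$. The remaining players keep the best known guarantee, which is $29/18+\epsilon$ for linear latencies. The same algorithm computes $(2+\epsilon)$-approximate equilibria in \emph{weighted} linear games, improving the factor $\frac{3+\sqrt5}{2}\approx2.618$, and $d^{O(d)}$-approximate equilibria in unweighted games in time polynomial in $d$. We also determine the exact threshold for sequences of improvement moves in unweighted linear games with $n$ players. From every state, $O(n^2/\epsilon^4)$ best responses suffice to reach a $(2+\epsilon)$-approximate equilibrium, whereas every factor below $2$ can require $2^{\Omega(n)}$ moves.
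\end{abstract}

\section{Introduction}\label{sec:intro}

In a pure Nash equilibrium, each player commits to one strategy and nobody can lower her cost by switching alone. Congestion games always have such states, but finding one is {\sf PLS}-complete \cite{FPT04}, even for linear latency functions \cite{ARV08}. Algorithms therefore aim at $\rho$-approximate equilibria, in which nobody can lower her cost by a factor larger than $\rho$. The known algorithms give the same constant $\rho$ to every player. We study how many players really have to accept this constant, how many moves it takes to achieve it, and whether improvement moves can do better.

\medskip\noindent{\bf Problem statement and related work.}
In a congestion game \cite{R73}, each of $n$ players selects a set of resources and pays for each of them a latency that grows with its load. For general latencies, Skopalik and V\"ocking \cite{SV08} proved that finding a $\rho$-approximate equilibrium is {\sf PLS}-complete for every polynomial-time computable $\rho$. They also gave games in which all sequences of approximate improvement moves from some state are exponentially long. In symmetric games whose latencies have bounded jumps, on the other hand, a $(1+\epsilon)$-approximate equilibrium is reached quickly \cite{CS07}.

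Our starting point is the theorem of Caragiannis, Fanelli, Gravin, and Skopalik \cite{CFGS11} on non-symmetric games whose latencies are polynomials of constant degree $d$ with non-negative coefficients. From a particular initial state, their algorithm makes $O(n^{3d+3}/\epsilon^5)$ best-response moves. It guarantees a factor of $2+\epsilon$ for $d=1$ and $d^{O(d)}$ in general. Feldotto, Gairing, and Skopalik \cite{FGS14} sharpened the constants for $d\ge2$. The best known factors are due to Vijayalakshmi and Skopalik \cite{VS20}, who let the players respond to modified latencies, that is, to taxes. They report $1.61$ for $d=1$ (the exact value is $29/18$), and $3.35$, $8.60$, $27.46$, $98.14$ for $d=2,\dots,5$. Their running time is polynomial in $n^d$.

For games with weighted players and linear latencies, the best factor we are aware of is $\frac{3+\sqrt5}{2}+\epsilon$ \cite{CFGS15}. Higher degrees are treated in \cite{CFGS15,GNS22}. Equilibrium notions that exempt a small fraction of the players have been studied for mixed strategies in \cite{BPR16}.

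\medskip\noindent{\bf Our contribution.}
We give one algorithm, which works from any initial state, and a lower bound.
\begin{enumerate}
\item \emph{A factor of $1+\epsilon$ for almost all players.} For constant $d$ and $\delta$, the algorithm computes, in time polynomial in the input size and $1/\epsilon$, a state in which all but $\delta n$ players can gain at most a factor of $1+\epsilon$. In the same state, \emph{every} player has the guarantee of \cite{VS20}.
\item \emph{Weights.} The factor $2+\epsilon$ holds for linear games with arbitrary weights.
\item \emph{Fewer moves and unbounded degree.} The factors $2+\epsilon$ and $d^{O(d)}$ of \cite{CFGS11} are reached with $O(n^2)$ best-response moves, for constant $d$ and $\epsilon$. If $d$ is part of the input, a $d^{O(d)}$-approximate equilibrium can still be computed in polynomial time.
\item \emph{The factor $2$ is optimal for improvement moves.} For every $\rho<2^d$, there are games of degree $d$ and initial states from which every sequence of improvement moves to a $\rho$-approximate equilibrium has length $2^{\Omega(n)}$. Such sequences also need a number of moves exponential in $1/\delta$ to leave only $\delta n$ exceptional players.
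\end{enumerate}
We do not lower the worst-case constant $29/18$ for unweighted linear games. The best constant achievable by an unrestricted polynomial-time algorithm remains unknown.

The algorithm builds on earlier ideas. Phases with two kinds of moves come from \cite{CFGS11}, and assigning the kind of move by a player's current cost comes from \cite{CFGS15}. The use of taxes, and the inequality that load-dependent taxes must satisfy, come from \cite{VS20}. Taxes that lower the price of anarchy are older (see, e.g., \cite{CKK10}). We place the phase boundaries by the shifting technique \cite{HM85,B94}.

Three ingredients are new. We \emph{cap} each tax at a level that decreases from phase to phase. All players then share one exact potential, while those with costs well above the cap hardly notice the taxes. We bound the potential involved in a phase by a fixed amount \emph{per moving player}. Finally, we give a tax for weighted games.

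\medskip\noindent{\bf Roadmap.}
Section~\ref{sec:prelim} introduces the notation and the taxes. The algorithm is described in Section~\ref{sec:algorithm} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:open} states the lower bound and some open problems. The proofs for Section~\ref{sec:prelim} and the proof of the lower bound are in the appendices.

\section{Definitions and preliminaries}\label{sec:prelim}

A congestion game has a set $N$ of $n$ players and a set $E$ of resources. Player $u$ has a weight $w_u>0$ and a collection of strategies, each a non-empty subset of $E$. A \emph{state} $S=(s_u)_{u\in N}$ assigns a strategy to each player. The \emph{load} $n_e(S)$ is the total weight of the players who use $e$. Each resource has a positive, non-decreasing latency function $f_e$, and the cost of $u$ is
\[c_u(S)=w_u\sum_{e\in s_u}f_e(n_e(S)).\]
We consider two classes. In an \emph{unweighted} game, all weights are $1$. In a \emph{linear} game, $f_e(x)=a_ex+b_e$ with $a_e,b_e\ge0$. Polynomials always have non-negative coefficients.

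We write $c_u(S,s)$ for the cost of $u$ after she deviates from $S$ to $s$. The deviation is an \emph{improvement move} if it lowers her cost, and a \emph{$\rho$-move} if $c_u(S)>\rho\,c_u(S,s)$. A player with no $\rho$-move is \emph{$\rho$-stable}. A state is a \emph{$\rho$-approximate equilibrium} if all players are $\rho$-stable.

Let $S_{-M}$ be the partial state obtained by removing the players in $M$, and let $\vo$ be the empty partial state. The \emph{optimistic cost} of $u$ is $\ell_u=\min_s c_u(\vo,s)$. We use two further parameters.
\begin{itemize}
\item The \emph{spread} $D$ is a number such that $c_u(S,s)\le D\,c_u(\vo,s)$ for all $u,S,s$. We can take $D=n^d$ in unweighted games of degree $d$, and $D=W:=\sum_uw_u/\min_uw_u$ in linear games.
\item The \emph{jump} $J$ of an unweighted game is an upper bound on $f_e(k+1)/f_e(k)$ over all $e$ and $k\ge1$. We can take $J=2^d$ for degree $d$. In linear games we set $J=2$.
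\end{itemize}

Both classes have exact potentials \cite{R73,FKS05}, namely
\[\Phi(S)=\sum_e\sum_{k=1}^{n_e(S)}f_e(k)\qquad\text{and}\qquad
\Phi(S)=\sum_e\Big(\frac{a_e}{2}\Big(n_e(S)^2+\sum_{u:e\in s_u}w_u^2\Big)+b_en_e(S)\Big),\]
respectively. They are also defined on partial states, and $c_u(S)=\Phi(S)-\Phi(S_{-u})$. The potential of a set $M$ of players is $\Phi_M(S)=\Phi(S)-\Phi(S_{-M})$. The next claim collects variants of facts from \cite{CFGS11,CFGS15}.

\begin{claim}\label{cl:basic}
Let $S$ and $S'$ be states that agree outside a set $M$ of players.
\begin{enumerate}
\item[(a)] Suppose that $S'$ is reached by a sequence of deviations made by exactly the players in $M$. If $c(u)$ is the cost of $u$ right after her last deviation, then $\Phi_M(S')\le\sum_{u\in M}c(u)$.
\item[(b)] For every set $M'$ of players, $\Phi_{M\cup M'}(S)\le\Phi_M(S)+\Phi_{M'}(S')$.
\item[(c)] For every $u\notin M$, strategy $s$ of $u$, and $\epsilon\in(0,1]$, we have
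$c_u(S,s)\le(1+\epsilon)c_u(S',s)+\frac{J}{\epsilon}\Phi_M(S)$.
\end{enumerate}
\end{claim}

A \emph{tax} $t_{u,e}(S)\ge0$ is an extra charge to $u$ for using $e$. Taxes only guide the algorithm, and all our guarantees refer to the true costs. We allow either taxes $t_e(n_e(S))$ that depend on the load in an unweighted game, or constants $t_{u,e}$. The \emph{taxed cost} and the \emph{cost with cap $\sigma$} are
\[\hat c_u(S)=c_u(S)+\sum_{e\in s_u}t_{u,e}(S)\qquad\text{and}\qquad c^\sigma_u(S)=c_u(S)+\sum_{e\in s_u}\min\{\sigma,t_{u,e}(S)\}.\]
Let $r$ be the largest size of a strategy, except that $r=0$ when all taxes are zero.

The costs $c^\sigma$ have an exact potential $\Phi^\sigma$. To obtain it, add to $\Phi$ the sum $\sum_e\sum_{k\le n_e(S)}\min\{\sigma,t_e(k)\}$ for the first kind of tax, or the total capped tax paid for the second kind. The definitions give
\begin{equation}\label{eq:cap}
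c_u\le c_u^\sigma\le\min\{\hat c_u,\ c_u+r\sigma\},\qquad \Phi_M\le\Phi_M^\sigma\le\Phi_M+|M|r\sigma .
\end{equation}
Moreover, if $c^\sigma_u(S)<\sigma$, then none of the taxes of $u$ is capped, so $c_u^\sigma(S)=\hat c_u(S)$.

\begin{dfn}\label{def:adm}
For $\lambda\ge1$, the taxes are \emph{$\lambda$-admissible} if $\hat c_u\le\lambda c_u$ for all $u$ and if, for all states $S$ and $S'=(s'_u)_{u\in N}$ that agree outside a set $M$,
\begin{equation}\label{eq:adm}
\Phi_M(S)\le\lambda\Phi_M(S')+\sum_{u\in M}\big(\hat c_u(S)-\hat c_u(S,s'_u)\big).
\end{equation}
\end{dfn}

In unweighted games, admissibility follows from the strong smoothness condition of \cite{VS20}.

\begin{lemma}\label{lem:criterion}
In an unweighted game, let $g_e=f_e+t_e$. Suppose that for all $e$ and all integers $z,a,b\ge0$ with $z+a+b\le n$,
\begin{equation}\label{eq:res}
\sum_{k=1}^af_e(z+k)\le\lambda\sum_{k=1}^bf_e(z+k)+a\,g_e(z+a)-b\,g_e(z+a+1).
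\end{equation}
Then the taxes are $\lambda$-admissible.
\end{lemma}

The values for $d\le5$ quoted in the introduction are the values of $\lambda$ for which \cite{VS20} solve \eqref{eq:res} by linear programming. We will also use the following explicit solutions. The constants in part (a) are those of \cite{CFGS11,VS20}.

\begin{lemma}\label{lem:taxes}\
\begin{enumerate}
\item[(a)] In unweighted linear games, zero taxes are $2$-admissible. The taxes $t_e(1)=\frac{11}{18}a_e$, $t_e(2)=\frac4{18}a_e$, $t_e(3)=\frac1{18}a_e$, and $t_e(k)=0$ for $k\ge4$ are $\frac{29}{18}$-admissible.
\item[(b)] In weighted linear games, the taxes $t_{u,e}=\frac12a_ew_u^2$ are $2$-admissible.
\item[(c)] Let $y\ge0$. In an unweighted game whose latencies are polynomials of degree at most $d$ in $x+y$, zero taxes are $\lambda$-admissible for $\lambda=(d+1)\big(1+\frac{2d+1}{y+1}\big)^d$.
\end{enumerate}
\end{lemma}

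\section{The algorithm}\label{sec:algorithm}

The algorithm receives a game with $\lambda$-admissible taxes, an initial state $S^0$, and $\epsilon\in(0,1]$. Set
\[\alpha=(1+\epsilon)\lambda,\qquad R=\frac{80J\lambda^2n}{\epsilon^3},\qquad \Gamma_0=R\Big(1+\frac{4\lambda r}{\epsilon}\Big),\qquad \hat c_{\max}=\max_u\hat c_u(S^0).\]
Two more parameters, $\Gamma\ge\Gamma_0$ and $\tau_0\ge\hat c_{\max}$, determine the \emph{thresholds} $\tau_i=\tau_0\Gamma^{-i}$ and the \emph{caps} $\sigma_i=R\tau_i$. For $i\ge1$ they satisfy
\begin{equation}\label{eq:par}
\sigma_i\le\tau_{i-1},\qquad \alpha r\sigma_i\le\tfrac\epsilon2\tau_{i-1},\qquad \tau_i\le\tfrac\epsilon2\sigma_i .
\end{equation}

In phase $i$, the players respond to the costs with cap $\sigma_i$. A player whose cost exceeds $\tau_{i-1}$ moves only for a large multiplicative gain. Every other player moves for any additive gain above $\tau_i$. At the end of the phase, the players whose cost is at least the cap \emph{retire} and never move again.

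\begin{algorithm}[ht]
$S\leftarrow S^0$; mark all players as active\;
\For{$i=1,2,\dots$, as long as some player is active}{
write $h_u$ for $c_u^{\sigma_i}(S)$ and $h_u^*$ for $\min_sc_u^{\sigma_i}(S,s)$, in the current state $S$\;
\While{some active $u$ has $h_u>\max\{\tau_{i-1},\alpha h_u^*\}$ or $h_u^*+\tau_i<h_u\le\tau_{i-1}$}{
move $u$ to a strategy that attains $h_u^*$\;}
retire every active player $u$ with $h_u\ge\sigma_i$\;}
\Return{$S$}\;
\caption{Best responses under capped taxes.}\label{alg}
\end{algorithm}

We use two settings of the parameters. The \emph{basic setting} is $\Gamma=\Gamma_0$ and $\tau_0=\hat c_{\max}$.

The \emph{shifted setting} depends on $\delta\in(0,1]$. Let $K=\lceil1/\delta\rceil$ and $Q=4\lambda D\Gamma_0$. Take $\Gamma=Q^K$ and $\tau_0=Q^\kappa\hat c_{\max}$, where $\kappa\in\{0,\dots,K-1\}$. Call player $u$ \emph{exposed} if the interval
\[I_u=\big(\ell_u/\Gamma_0,\ 4\lambda D\ell_u\big]\]
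contains a number $\tau_0\Gamma^j$ with $j\in\mathbb Z$. The endpoints of $I_u$ have ratio $Q$, so $I_u$ contains exactly one number $Q^j\hat c_{\max}$ with $j\in\mathbb Z$. Hence each player is exposed for exactly one value of $\kappa$. We choose a value that exposes at most $n/K\le\delta n$ players. This choice requires only the optimistic costs.

The algorithm accesses a strategy set only by minimizing a sum of non-negative resource costs over it. In a network game, this is a shortest-path computation. With zero taxes, every move is an improving best response in the game itself.

\section{Analysis of the algorithm}\label{sec:analysis}

We now prove our main result.

\begin{theorem}\label{thm:main}
Consider an unweighted or linear congestion game with $\lambda$-admissible taxes. From every initial state, Algorithm~\ref{alg} computes a $(1+\epsilon)^6\lambda$-approximate equilibrium.
\begin{enumerate}
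\item[(a)] In the basic setting, the number of moves is $O\big(J\lambda^3(1+\lambda r/\epsilon)\,\epsilon^{-4}\,n^2\,(1+\log_{2n}D)\big)$.
\item[(b)] In the shifted setting, all but at most $\delta n$ players are $(1+\epsilon)^5$-stable in the output. The number of moves is $\big(2nJD\lambda(r+1)/\epsilon\big)^{O(1/\delta)}$.
\end{enumerate}
\end{theorem}

Every move in phase $i$ lowers $\Phi^{\sigma_i}$, so each phase ends. All players have retired once $\sigma_i\le\min_u\ell_u$, so the number of phases is polynomial in the input size. Let $S^i$ be the state after phase $i$, let $S^*$ be the output, and let $M_i$ be the set of players who move in phase $i$.

The central step is Lemma~\ref{lem:key}, which shows that the players in $M_i$ have little potential when phase $i$ begins. It yields both the bound on the number of moves (Lemma~\ref{lem:moves}) and the fact that later phases barely affect a retired player (Lemma~\ref{lem:later}). We start with a property of the players who stay active.

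\begin{lemma}\label{lem:active}
Let $i\ge0$, and let $u$ be active at the beginning of phase $i+1$. Then $\ell_u<\sigma_i$, and $\hat c_u(S^i)\le\hat c_u(S^i,s)+\tau_i$ for every strategy $s$ of $u$.
\end{lemma}

\begin{proof}
For $i=0$, both statements follow from $\hat c_u(S^0)\le\tau_0<\sigma_0$. For $i\ge1$, player $u$ did not retire, so $\ell_u\le c_u^{\sigma_i}(S^i)<\sigma_i\le\tau_{i-1}$. In particular, none of her taxes is capped. Since the while-loop has ended,
$\hat c_u(S^i)=c_u^{\sigma_i}(S^i)\le c_u^{\sigma_i}(S^i,s)+\tau_i\le\hat c_u(S^i,s)+\tau_i$.
\end{proof}

\begin{lemma}\label{lem:key}
For every $i\ge1$, we have $\Phi_{M_i}(S^{i-1})\le\frac{4\lambda}{\epsilon}|M_i|\tau_{i-1}$.
\end{lemma}

\begin{proof}
Write $M=M_i$, $\tau=\tau_{i-1}$, $\sigma=\sigma_i$, $S=S^{i-1}$, and $S'=S^i$. For $u\in M$, let $h(u)$ be her capped cost right after her last move of the phase. That move lowered $\Phi^\sigma$ by at least $(\alpha-1)(h(u)-\tau)$. Indeed, either it reduced her capped cost by a factor larger than $\alpha$, or $h(u)\le\tau$. All other moves also lower $\Phi^\sigma$. Since capped costs are at least the true costs, Claim~\ref{cl:basic}(a) gives
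\[\Phi_M^\sigma(S)-\Phi_M^\sigma(S')\ge(\alpha-1)\sum_{u\in M}(h(u)-\tau)\ge(\alpha-1)\big(\Phi_M(S')-|M|\tau\big).\]
By \eqref{eq:cap} and \eqref{eq:par}, the left side is at most $\Phi_M(S)+|M|\tau-\Phi_M(S')$. Therefore
\[\Phi_M(S')\le\frac{1}{\alpha}\Phi_M(S)+|M|\tau.\]
All players in $M$ were active at the beginning of the phase. Inequality \eqref{eq:adm} and Lemma~\ref{lem:active} thus give
\[\Phi_M(S)\le\lambda\Phi_M(S')+|M|\tau\le\frac{\Phi_M(S)}{1+\epsilon}+(\lambda+1)|M|\tau .\]
Rearranging, and using $(1+\epsilon)(\lambda+1)\le4\lambda$, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:moves}
The algorithm makes at most $\frac{5\lambda\Gamma}{\epsilon}\,n\,(6+2\log_\Gamma D)$ moves.
\end{lemma}

\begin{proof}
Each move of phase $i$ lowers $\Phi^{\sigma_i}$ by more than $\tau_i$. For the multiplicative moves, this holds because $(1-1/\alpha)\tau_{i-1}\ge\frac\epsilon2\tau_{i-1}\ge\tau_i$. By \eqref{eq:cap}, \eqref{eq:par}, and Lemma~\ref{lem:key}, the total decrease is at most $\Phi^{\sigma_i}_{M_i}(S^{i-1})\le\frac{5\lambda}{\epsilon}|M_i|\tau_{i-1}$. So phase $i$ has at most $5\lambda\Gamma|M_i|/\epsilon$ moves.

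It remains to count the phases in which a given player $u$ moves. Whenever she moves to a strategy $s$, her new capped cost is at most $\lambda D\ell_u$, and hence $c_u(\vo,s)\le\lambda D\ell_u$. Consequently, after her first move her capped cost never exceeds $\lambda^2D^2\ell_u$. If she moves in a later phase $i$, then $\tau_i<\lambda^2D^2\ell_u$. Lemma~\ref{lem:active} also gives $\ell_u<\sigma_{i-1}\le\Gamma^2\tau_i$. At most $3+2\log_\Gamma(\lambda D)\le5+2\log_\Gamma D$ indices $i$ satisfy both inequalities. Together with the phase of her first move, this gives the bound.
\end{proof}

Next we examine a player at the time of her retirement.

\begin{lemma}\label{lem:retire}
A player $u$ who retires in phase $i$ is $(1+\epsilon)^2\lambda$-stable in $S^i$, and $c_u(S^i,s)\ge\sigma_i/(4\lambda)$ for every strategy $s$. If $I_u$ contains no threshold, then she is $(1+\epsilon)$-stable in $S^i$.
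\end{lemma}

\begin{proof}
Let $h=c_u^{\sigma_i}(S^i)$ and $b=\min_sc_u(S^i,s)$. We have $h\ge\sigma_i$ and $h\ge c_u(S^i)$. Her smallest capped cost after a deviation is at most $\min\{\lambda b,\ b+r\sigma_i\}$. Since the while-loop has ended, \eqref{eq:par} gives
\[h\le\alpha(b+r\sigma_i)\le\alpha b+\tfrac\epsilon2h\ \ \text{ if }h>\tau_{i-1},\qquad\qquad h\le\lambda b+\tau_i\le\lambda b+\tfrac\epsilon2h\ \ \text{ if }h\le\tau_{i-1}.\]
As $(1-\epsilon/2)^{-1}\le1+\epsilon$, both cases yield $h\le(1+\epsilon)^2\lambda b\le4\lambda b$. This proves the first two statements, and shows that $\ell_u\le h\le4\lambda D\ell_u$.

Now suppose that $I_u$ contains no threshold. If $h>\tau_{i-1}$, then $\tau_{i-1}\in I_u$, because $\ell_u<\sigma_{i-1}\le\Gamma_0\tau_{i-1}$ by Lemma~\ref{lem:active}. If $h<\Gamma_0\tau_i$, then $\tau_i\in I_u$, because $\tau_i\le h$. Hence $\Gamma_0\tau_i\le h\le\tau_{i-1}$, and so
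\[h\le b+r\sigma_i+\tau_i\le b+\tfrac\epsilon2\Gamma_0\tau_i\le b+\tfrac\epsilon2h .\]
It follows that $h\le(1+\epsilon)b$.
\end{proof}

\begin{lemma}\label{lem:later}
If $u$ retires in phase $i$, then for each of her strategies $s$ the costs $c_u(S^i,s)$ and $c_u(S^*,s)$ are within a factor of $(1+\epsilon)^2$ of each other.
\end{lemma}

\begin{proof}
Let $M=\bigcup_{k>i}M_k$. Then $u\notin M$, and $S^i$ and $S^*$ agree outside $M$. Repeated use of Claim~\ref{cl:basic}(b), followed by Lemma~\ref{lem:key}, gives
\[\Phi_M(S^i)\le\sum_{k>i}\Phi_{M_k}(S^{k-1})\le\frac{8\lambda n}{\epsilon}\tau_i .\]
Phase $k$ does not increase $\Phi^{\sigma_k}$. By \eqref{eq:cap}, it therefore increases $\Phi$ by at most $nr\sigma_k\le n\tau_{k-1}$. Hence
\[\Phi_M(S^*)=\Phi_M(S^i)+\Phi(S^*)-\Phi(S^i)\le\frac{10\lambda n}{\epsilon}\tau_i .\]
For both $S=S^i$ and $S=S^*$, the choice of $R$ and Lemma~\ref{lem:retire} now give
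\[\frac J\epsilon\Phi_M(S)\le\frac{\epsilon\sigma_i}{8\lambda}\le\frac\epsilon2\,c_u(S^i,s).\]
Applying Claim~\ref{cl:basic}(c) in both directions, we obtain
\[c_u(S^*,s)\le\big(1+\tfrac{3\epsilon}2\big)c_u(S^i,s)\qquad\text{and}\qquad\big(1-\tfrac\epsilon2\big)c_u(S^i,s)\le(1+\epsilon)c_u(S^*,s),\]
which imply the lemma.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:later}, a player who is $\rho$-stable when she retires is $(1+\epsilon)^4\rho$-stable in $S^*$. By Lemma~\ref{lem:retire}, every player is therefore $(1+\epsilon)^6\lambda$-stable in $S^*$, and every player who is not exposed is $(1+\epsilon)^5$-stable. The bounds on the number of moves follow by substituting the two values of $\Gamma$ into Lemma~\ref{lem:moves}.\qed

\medskip
If $\kappa$ is drawn uniformly at random, the same proof shows that \emph{each} player is $(1+\epsilon)^5$-stable with probability at least $1-\delta$. The worst-case guarantee still holds with certainty.

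\begin{corollary}\label{cor:main}
From any initial state, the following can be computed.
\begin{enumerate}
\item[(a)] In unweighted linear games, a $(2+\epsilon)$-approximate equilibrium with $O(n^2/\epsilon^4)$ best-response moves, and a $(29/18+\epsilon)$-approximate equilibrium with $O(rn^2/\epsilon^5)$ taxed moves.
\item[(b)] In weighted linear games, a $(2+\epsilon)$-approximate equilibrium with $O(rn^2\epsilon^{-5}\log(2W))$ taxed moves.
\item[(c)] In unweighted games of constant degree $d$, a $d^{O(d)}$-approximate equilibrium with $O(n^2)$ best-response moves. Given a solution of \eqref{eq:res} with constant $\lambda$, also a $(\lambda+\epsilon)$-approximate equilibrium with $O(rn^2/\epsilon^5)$ taxed moves.
\item[(d)] In unweighted games of arbitrary degree $d\ge2$, a $d^{O(d)}$-approximate equilibrium with $O(d^4n^2)$ moves in an auxiliary game.
\end{enumerate}
In (a) and (c), one can in addition make all but $\delta n$ players $(1+\epsilon)$-stable, using $(2n(r+1)/\epsilon)^{O(1/\delta)}$ moves. The same holds in (b), using $(2nrW/\epsilon)^{O(1/\delta)}$ moves.
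\end{corollary}

\begin{proof}
For everything except (d), combine Theorem~\ref{thm:main} with Lemmas~\ref{lem:criterion} and~\ref{lem:taxes} and rescale $\epsilon$. For (d), use the latencies $\tilde f_e(x)=f_e(x+d^2)$, zero taxes, and $\epsilon=1$. This game has $J\le3$ and $D\le n^d$. Lemma~\ref{lem:taxes}(c) with $y=d^2$ gives $\lambda\le e^3(d+1)$. So $O(d^4n^2)$ moves yield an $O(d)$-approximate equilibrium of the auxiliary game. Since $f_e\le\tilde f_e\le(d^2+1)^df_e$ on positive loads, this state is a $d^{O(d)}$-approximate equilibrium of the original game.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

Corollary~\ref{cor:main}(a) reaches the factor $2+\epsilon$ with actual best responses, but uses taxes to go below $2$. Some departure from improvement moves is unavoidable, as the next theorem shows. It allows any order of the players and arbitrarily small improvements.

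\begin{theorem}\label{thm:lower}
For every $d\ge1$ and $1\le\rho<2^d$, there is a constant $c$ with the following property. For every $m\ge1$, there are an unweighted game with $cm$ players and latencies of the form $a_ex^d$, and a state of this game, such that every sequence of improvement moves from that state to a $\rho$-approximate equilibrium has length at least $2^{m-1}$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. In these games, all strategies of a player have the same cost when she is alone. So the initial state is also one that the algorithm of \cite{CFGS11} may start from, depending on how ties are broken. For linear games, Theorem~\ref{thm:lower} and Corollary~\ref{cor:main}(a) show that $2$ is the exact threshold for the existence of short improvement sequences.

The theorem also shows that improvement sequences need an exponential dependence on $1/\delta$. For small $\delta$, take $k$ disjoint copies of the game with $m=\lfloor1/(2c\delta)\rfloor$, so that $n=kcm$. A state in which at most $\delta n\le k/2$ players have a $\rho$-move is a $\rho$-approximate equilibrium in at least half of the copies. Reaching it takes at least $k2^{m-2}=n\,2^{\Omega(1/\delta)}$ moves.

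The main open problem is the best worst-case factor achievable in polynomial time for unweighted linear games. A different solution of \eqref{eq:res} cannot improve it. For $f(x)=x$, the triples $(z,a,b)=(0,0,1)$, $(0,1,1)$, $(0,2,1)$, $(0,3,2)$, and $(3,1,0)$ force $4\le g(4)\le9\lambda-21/2$, that is, $\lambda\ge29/18$. Two further gaps remain for improvement sequences. For $d\ge2$, their threshold lies between $2^d$ and $d^{O(d)}$. The number of moves needed to leave only $\delta n$ exceptional players lies between $n\,2^{\Omega(1/\delta)}$ and $n^{O(1/\delta)}$.

\appendix

\section{Proofs omitted from Section~\ref{sec:prelim}}

\paragraph{Proof of Claim~\ref{cl:basic}.}
Insert the players of $M$ into $S_{-M}$ one at a time, in any order. Then $\Phi_M(S)$ is the sum of their costs at the moments of insertion. Costs are non-negative and do not increase when other players are removed. Hence $\Phi_M(S)$ is non-decreasing in $M$, and it does not increase when players outside $M$ are removed.

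For (a), insert the players in the order of their last deviations. When $u$ made her last deviation, the players before her in this order already used their final strategies. So her cost at insertion is at most $c(u)$.

For (b), since $S_{-M}=S'_{-M}$, we have
\[\Phi_{M\cup M'}(S)=\Phi_M(S)+\Phi_{M'\setminus M}(S'_{-M})\le\Phi_M(S)+\Phi_{M'}(S').\]

For (c), note that $c_u(S_{-M},s)\le c_u(S',s)$. It remains to bound $c_u(S,s)-c_u(S_{-M},s)$. In an unweighted game, only the resources $e\in s$ used by a player of $M$ contribute to this difference. Each contributes at most $f_e(n_e(S)+1)\le Jf_e(n_e(S))$, and each contributes at least $f_e(n_e(S))$ to $\Phi_M(S)$. So the difference is at most $J\Phi_M(S)$. In a linear game, let $A_e$ be the weight that $M$ places on $e$ in $S$. The difference is
\[\sum_{e\in s}a_ew_uA_e\le\sum_{e\in s}a_e\Big(\epsilon w_u^2+\frac{A_e^2}{4\epsilon}\Big)\le\epsilon\,c_u(S_{-M},s)+\frac{1}{2\epsilon}\Phi_M(S).\]
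\qed

\paragraph{Proof of Lemma~\ref{lem:criterion}.}
Taking $a=0$ and $b=1$ gives $g_e\le\lambda f_e$, and hence $\hat c_u\le\lambda c_u$. To prove \eqref{eq:adm}, fix $e$. Let $z$, $a$, and $b$ be the numbers of players who use $e$ in both states, only in $S$, and only in $S'$, respectively. The contribution of $e$ to the sum in \eqref{eq:adm} is $a\,g_e(z+a)-b\,g_e(z+a+1)$. Its contributions to $\Phi_M(S)$ and $\Phi_M(S')$ are $X+\sum_{k=1}^af_e(z+k)$ and $X+\sum_{k=1}^bf_e(z+k)$. Here $X\ge0$ accounts for the players of $M$ who use $e$ in both states. Add $X\le\lambda X$ to \eqref{eq:res} and sum over $e$.\qed

\paragraph{Proof of Lemma~\ref{lem:taxes}.}
Inequalities \eqref{eq:adm} and \eqref{eq:res} are linear in the latencies and taxes. An untaxed constant latency satisfies them for every $\lambda\ge1$. So in (a) and (b) it suffices to consider $f(x)=x$.

(a) The right side of \eqref{eq:res} minus its left side equals
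\[\Delta=\tfrac12(a-b)(a-b-1)+(\lambda-1)\,b\big(z+\tfrac{b+1}2\big)-b+a\,t(z+a)-b\,t(z+a+1).\]
The first term is non-negative because $a-b$ is an integer. This gives $\Delta\ge0$ when $b=0$, and also when $\lambda=2$ and $t=0$. For $\lambda=29/18$ and $b\ge1$, write $T=18t$. Then
\[36\Delta=18(a-b)(a-b-1)+2aT(z+a)+b\big(22z+11b-25-2T(z+a+1)\big).\]
If $z=a=0$, this equals $29b(b-1)\ge0$. Otherwise $2T(z+a+1)\le8$, so the last bracket is non-negative whenever $z\ge1$ or $b\ge3$. The remaining cases have $z=0$ and $a\ge1$. For $b=1$, the value is $0$ at $a=1,2$ and at least $22$ for $a\ge3$. For $b=2$, the values at $a=1,2,3$ are $36,6,0$, and the value is at least $30$ for $a\ge4$.

(b) Clearly $\hat c_u\le\frac32c_u$. Fix a resource, and let $Z$ be the weight placed on it by the players outside $M$. Let $A$ and $A_2$ be the sum of the weights, and of their squares, over the players of $M$ who use it in $S$. Define $B$ and $B_2$ in the same way for $S'$. The resource contributes
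\[AZ+\tfrac12(A^2+A_2)\ \text{ to }\Phi_M(S),\qquad BZ+\tfrac12(B^2+B_2)\ \text{ to }\Phi_M(S').\]
It contributes $A(Z+A)+\frac12A_2$ to $\sum_{u\in M}\hat c_u(S)$, and at most $B(Z+A)+\frac32B_2$ to $\sum_{u\in M}\hat c_u(S,s'_u)$. For $\lambda=2$, its contribution to the right side of \eqref{eq:adm} therefore exceeds its contribution to the left side by at least
\[BZ+\tfrac12(A-B)^2+\tfrac12(B^2-B_2)\ge0 .\]

(c) By linearity, consider $F(x)=(x+z+y)^j$ with $1\le j\le d$. We must show that
\[G(a):=\sum_{k=1}^aF(k)-aF(a)+bF(a+1)\le\lambda\sum_{k=1}^bF(k).\]
This is clear for $b=0$, so let $b\ge1$. With $\partial(k)=F(k+1)-F(k)$, we have $G(a+1)-G(a)=b\,\partial(a+1)-a\,\partial(a)$. Suppose that $a\ge b+2d$. Writing $\partial$ as an integral of $F'$ shows that $\partial(a+1)/\partial(a)\le(1+1/a)^d\le1+2d/a$. Since $b(1+2d/a)\le b+2d\le a$, we get $G(a+1)\le G(a)$. So $G$ is maximized at some $a\le b+2d$, where
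\[G(a)\le bF(b+2d+1)\le\Big(1+\frac{2d+1}{y+1}\Big)^d\,bF(b).\]
Finally, $\sum_{k=1}^bF(k)\ge F(b)\sum_{k=1}^b(k/b)^d\ge bF(b)/(d+1)$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The game is a recursive counter, in the spirit of the Chinese rings puzzle and of the exponential sequences in \cite{SV08}. It has $m$ levels. Each level is a row of resources, exactly one of which is empty. This \emph{hole} can travel along the row, but each trip forces two trips on the level below.

Let $\xi=2^d-1$. Choose an integer $K\ge2$ such that $\gamma=1/K$ satisfies $2^d/(1+4\gamma)>\rho$. Then choose an integer $h$ so large that $C=(1+\gamma)^h$ and $q=2K+12h+4$ satisfy
\begin{equation}\label{eq:C}
(q+K)(K+1)^d\le\gamma C .
\end{equation}
Each level has $q+K$ players, so $c=q+K$. A resource with \emph{coefficient} $a$ has latency $ax^d$. When $k$ other players use it, a player pays $a$ plus a \emph{surcharge} of $a((k+1)^d-1)$. By convexity, the surcharge is at least $k\xi a$.

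\subsection{The construction}

\paragraph{Slots and walkers.}
Level $j\in\{1,\dots,m\}$ has resources $0,\dots,q$, called \emph{slots}, and players $1,\dots,q$, called \emph{walkers}. Walker $t$ has a \emph{left} strategy containing slot $t-1$ and a \emph{right} strategy containing slot $t$. Slot $0$ has coefficient $C^{2j}$. A walker is \emph{flat}, \emph{descending}, or \emph{ascending} if the coefficient of her right slot is that of her left slot multiplied by $1$, $(1+\gamma)^{-1}$, or $1+\gamma$, respectively. From left to right, the row consists of:
\begin{enumerate}
\item $K$ flat \emph{left-end walkers};
\item $3h$ descending walkers, a flat \emph{first gate}, and $3h$ ascending walkers;
\item two flat \emph{middle walkers};
\item $3h$ descending walkers, a flat \emph{second gate}, and $3h$ ascending walkers;
\item $K$ flat \emph{right-end walkers}.
\end{enumerate}
The \emph{scale} $\omega$ of a walker is the smaller coefficient of her two slots. End walkers and middle walkers have scale $C^{2j}$, and gates have scale $C^{2j-3}$. Walkers other than gates are called \emph{ordinary}. On level $1$, the two gates are treated as ordinary walkers too.

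Each of the two strategies of a walker contains a separate \emph{push resource}, which she \emph{owns}. Its coefficient is
\[\frac{(\xi-\gamma)\,\omega}{(K+1)^d-1}\le\gamma\omega .\]
The other users of an owned resource are its \emph{guests}. Every push resource will have $K$ possible guests, so its surcharge is at most $(\xi-\gamma)\omega$, with equality when all of them are present.

A state is \emph{legal} if each level has a position $p\in\{0,\dots,q\}$ such that the walkers $t\le p$ play left and the walkers $t>p$ play right. Slot $p$ is then the hole, and every other slot has one user. The hole moves to the right when walker $p+1$ abandons her right strategy. It moves to the left when walker $p$ abandons her left strategy. A level is \emph{near} $\Lf$ if $p<K$, and \emph{near} $\Rt$ if $p>q-K$.

\paragraph{Guests of the gates.}
Let $j\ge2$. The right strategies of the left-end walkers of level $j-1$ contain two push resources of level $j$: that of the first gate's right strategy and that of the second gate's left strategy. The left strategies of the right-end walkers of level $j-1$ contain the other two push resources of these gates.

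In a legal state, the former two resources have a guest exactly when level $j-1$ is near $\Lf$, and they have $K$ guests when its hole is at $0$. The latter two have a guest exactly when level $j-1$ is near $\Rt$, and they have $K$ guests when its hole is at $q$. Accordingly, for a given direction of travel, we say that the gate met first \emph{requires} $\Lf$ and the gate met second \emph{requires} $\Rt$.

\paragraph{Drivers.}
Level $j$ also has $K$ players called \emph{drivers}, of scale $C^{2j+1}$. Each strategy of a driver has an \emph{output} in $\{\Lf,\Rt\}$. A strategy with output $\Rt$ contains the push resources of the right strategies of all ordinary walkers of the level. A strategy with output $\Lf$ contains those of their left strategies. The drivers of level $m$ have a single strategy, with output $\Rt$.

A driver of level $j<m$ has four strategies $(x,y)\in\{\Lf,\Rt\}^2$. Here $x$ is a guess for the output of the drivers of level $j+1$, and $y$ is a guess for the half of level $j+1$ that contains the hole. The output is $\Rt$ if $x=y$ and $\Lf$ otherwise. This is exactly the end required by the gate in half $y$ when the hole travels in direction $x$.

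Such a driver owns four \emph{input resources} $X_\Lf,X_\Rt,Y_\Lf,Y_\Rt$, each with coefficient equal to her scale. Her strategy $(x,y)$ contains $X_x$ and $Y_y$. Fix two drivers of level $j+1$, and include $X_x$ in all their strategies whose output differs from $x$. Include $Y_\Rt$ in the right strategies of the two middle walkers of level $j+1$, and $Y_\Lf$ in their left strategies. Suppose that the drivers of level $j+1$ all have the same output and that its hole is not between the middle walkers. Then a correct guess meets no guest, and a wrong guess meets two.

\paragraph{Padding.}
Every guest has scale at least $C$ times that of the owner, and an owned resource has coefficient at most the owner's scale. A strategy uses at most $q+K$ resources as a guest, and each of them has at most $K+1$ users. By \eqref{eq:C}, a player of scale $\omega$ therefore pays at most $\gamma\omega$ in total for the resources on which she is a guest. Gates are never guests.

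It follows that the coefficients in a strategy sum to at most $(1+3\gamma)\omega$ for a walker, and to at most $(2+\gamma)\omega$ for a driver. We add a private resource to each strategy, if necessary, to make the sum exactly this value. The cost of a player is then this fixed amount plus her surcharges.

In the initial state, the hole of level $m$ is at $0$ and all other holes are at $q$. The drivers play arbitrary strategies.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:safe}
Improvement moves keep the state legal. A hole can cross a gate only while the level below is near the end that the gate requires for that direction.
\end{lemma}

\begin{proof}
In a legal state, a walker is alone on her slot, so her surcharges total at most $(\xi-\gamma)\omega+\gamma\omega=\xi\omega$. An occupied slot would give her a surcharge of at least $\xi\omega$. Thus only moves into the hole can be improving, and these preserve legality. The only possible surcharge of a gate in a legal state is on her current push resource. So she can improve only if that resource has a guest.
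\end{proof}

\begin{lemma}\label{lem:live}
In a legal $\rho$-approximate equilibrium, the hole of level $m$ is at $q$.
\end{lemma}

\begin{proof}
We use two observations. First, consider a walker next to the hole who has $K$ guests on her current push resource and none on the other. Her cost is at least $(1+3\gamma+\xi-\gamma)\omega\ge2^d\omega$. After moving into the hole, it is at most $(1+4\gamma)\omega$. So she has a $\rho$-move.

Second, consider a driver who meets two guests on one of her input resources and has a strategy that meets none. Her cost is at least $(2+2\xi)\omega$, and switching reduces it to at most $(2+2\gamma)\omega$. The ratio is at least $2^d/(1+\gamma)>\rho$, so she too has a $\rho$-move.

We show by downward induction that the drivers of each level $j$ have a common output $x_j$. This holds for $j=m$. Suppose that it holds for $j$. By the first observation, the walker next to the hole in direction $x_j$ cannot be ordinary. So the hole is either at the end $x_j$ of the row or directly in front of a gate in direction $x_j$. In particular, it is not between the middle walkers. By the second observation, if $j\ge2$, all drivers of level $j-1$ guess correctly. They therefore have a common output $x_{j-1}$. If the hole of level $j$ is in front of a gate, then $x_{j-1}$ is the end that this gate requires.

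We now show by upward induction that the hole of each level $j$ is at the end $x_j$. This holds on level $1$, where all walkers are ordinary. Suppose that it holds on level $j-1$, and that the hole of level $j$ is in front of a gate. That gate then has $K$ guests on her current push resource and none on the other, contradicting the first observation. So the statement holds on level $j$. Since $x_m=\Rt$, the lemma follows.
\end{proof}

Fix any sequence of improvement moves from the initial state to a $\rho$-approximate equilibrium. A \emph{trip} of a level is a segment of the sequence that takes it from near one end to near the other. By Lemmas~\ref{lem:safe} and~\ref{lem:live}, level $m$ makes at least one trip.

Suppose that level $j\ge2$ makes $k$ disjoint trips. In each of them, its hole crosses the nearer gate and later the farther gate, both in the direction of the trip. By Lemma~\ref{lem:safe}, level $j-1$ is near $\Lf$ at the first of these crossings and near $\Rt$ at the second. Level $j-1$ starts near $\Rt$, so it makes at least $2k$ disjoint trips. Hence level $1$ makes at least $2^{m-1}$ disjoint trips, each containing at least one move. This proves Theorem~\ref{thm:lower}.\qed

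\end{document}
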